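\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\varepsilon}
\newcommand{\Rb}{\overline{R}}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\convd}[1]{\overset{#1}{\rightsquigarrow}}
\newcommand{\sand}[2]{\langle #1,#2,#1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}

\begin{document}

\title{Trigonometric approximation of quantum likelihood ratios\\
with application to Le Cam's third lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
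\maketitle

\begin{abstract}
We give a short proof of the quantum Le Cam third lemma of
[Fujiwara and Yamagata, \textit{Bernoulli} \textbf{26} (2020) 2105--2141],
in both its abstract and its Gaussian form.
The parallelogram law shows that the square-root likelihood ratio can be replaced by a fixed
trigonometric polynomial in one observable, and the lemma then follows by linearity.
No noncommutative L\'evy--Cram\'er continuity theorem is needed.
\end{abstract}

\section{Introduction}

A recurring task in asymptotic statistics is to find the limit law of a statistic under an
alternative $Q_n$ from calculations made under a reference measure $P_n$.
The classical answer is Le Cam's third lemma \cite{LeCam}, \cite[Theorem 6.6]{Vaart}.
If $Q_n$ is contiguous to $P_n$, and $(X_n,dQ_n/dP_n)$ converges in distribution to $(X,V)$
under $P_n$, then
\[
 E_{Q_n}[f(X_n)]\longrightarrow E[f(X)V]
\]
for every bounded continuous $f$.
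When $(X,\log V)$ is Gaussian, the weight $V$ only shifts the mean of $X$.
This is how the lemma enters the theory of local asymptotic normality.

In quantum statistics, local asymptotic normality was established in trace norm by
Gu\c{t}\u{a} and Kahn \cite{GK,KG}, and in terms of Connes cocycles by
Gu\c{t}\u{a} and Jen\v{c}ov\'a \cite{GJ}.
Yamagata, Fujiwara, and Gill \cite{YFG} proved a third lemma for models whose states are mutually
absolutely continuous.
Fujiwara and Yamagata \cite{FY} removed that restriction.
They decomposed a state $\sigma_n$ relative to a reference state $\rho_n$ as
$R_n\rho_nR_n+\sigma_n^\perp$, defined contiguity through the square-root likelihood ratio $R_n$,
and obtained as their main result an abstract and a Gaussian third lemma
\cite[Theorems 6.1 and 6.2]{FY}.

The difficulty in the quantum case is that noncommuting observables have no joint law.
The hypothesis controls only expectations of products of exponentials, whereas the conclusion
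requires $R_n$, which need not be uniformly bounded, at both ends of such a product.
In \cite{FY} this gap is crossed with a variant of the noncommutative L\'evy--Cram\'er theorem of
Jak\v{s}i\'c, Pautrat, and Pillet \cite{JPP}.
That theorem passes from exponentials to discontinuous cutoffs of $R_n$, which are then removed by
uniform integrability.
The Gaussian case takes two further applications of it, one to go from the log-likelihood ratio to
its exponential and one to verify contiguity.
The extension in \cite[Section 3.3]{FY2} likewise proceeds from a L\'evy--Cram\'er theorem for
bounded functions to unbounded ones.
More recently, the third lemma has been applied to hypothesis testing \cite{KLY}, and Ning
\cite{Ning} has estimated products of exponentials under local alternatives directly, though only
for smooth i.i.d.\ models.
We know of no proof of the general statement that avoids a noncommutative continuity theorem.

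The purpose of this paper is to give one.
In both forms of the lemma, $R_n$ is close to $g(Y_n)$ for an observable $Y_n$ and a fixed function
$g$, namely $g(x)=|x|$ or $g(x)=e^{x/2}$.
We show that
\begin{equation}\label{eq:idea}
 \sigma_n\approx p(Y_n)\,\rho_n\,p(Y_n)^*
\end{equation}
in trace norm for large $n$, where $p$ is a trigonometric polynomial that approximates $g$ and does
not depend on $n$.
The expectation of a product of exponentials under the right-hand side is a finite linear
combination of the very quantities that are assumed to converge.
Thus one estimate gives both theorems, and it also gives contiguity in the Gaussian case.
From probability theory we need only the classical continuity and uniqueness theorems for
characteristic functions on the real line.

Several ingredients are borrowed.
Fourier approximation of functions of noncommuting observables appears in Kuperberg
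\cite{Kuperberg} and in \cite{JPP}.
Our use of the parallelogram law with a Fatou inequality adapts the familiar short proof of Riesz's
theorem on mean convergence (see Novinger \cite{Novinger}).
The definitions, the treatment of the D-infinitesimal remainder, and the evaluation of the Gaussian
formula at an imaginary argument come from \cite{FY}.
Our contribution is the reduction of the third lemma to \eqref{eq:idea}.
No result of \cite{FY} or \cite{JPP} is assumed.

Section \ref{sec:contiguity} recalls contiguity and proves \eqref{eq:idea}.
Section \ref{sec:convergence} combines it with convergence in distribution.
Section \ref{sec:third} deduces the two theorems, and Section \ref{sec:conclusion} comments on the
scope of the method.
The Appendix records the conventions for quantum Gaussian states.

\section{Contiguity}\label{sec:contiguity}

Throughout, $\rho_n$ and $\sigma_n$ are density operators on a finite dimensional Hilbert space
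$\Hs_n$, and $R_n$ is any version of the {\em square-root likelihood ratio} of $\sigma_n$ relative to
$\rho_n$. This means that $R_n\ge0$ and
\begin{equation}\label{eq:lebesgue}
 \sigma_n=R_n\rho_nR_n+\sigma_n^\perp,\qquad
 \sigma_n^\perp\ge0,\qquad \Tr\rho_n\sigma_n^\perp=0 .
\end{equation}
For observables $O_n$ on $\Hs_n$, we write $O_n=o_{L^2}(\rho_n)$ if $\Tr\rho_nO_n^2\to0$.

\begin{defn}[{\cite[Section 4]{FY}}]\label{def:contiguity}
Let $O_n=o_{L^2}(\rho_n)$ be such that $\Rb_n:=R_n+O_n\ge0$.
We write $\sigma_n\vartriangleleft_{O_n}\rho_n$ if
\begin{equation}\label{eq:contiguity}
 \lim_{n\to\infty}\Tr\rho_nR_n^2=1
 \qquad\text{and}\qquad
 \lim_{M\to\infty}\sup_n\Tr\rho_n\Rb_n^2\,1_{(M,\infty)}(\Rb_n)=0 .
\end{equation}
If this holds for some such $O_n$, then $\sigma_n$ is {\em contiguous} to $\rho_n$, written
$\sigma_n\vartriangleleft\rho_n$.
\end{defn}

Let $\|\cdot\|_1$ and $\|\cdot\|_2$ be the trace norm and the Hilbert--Schmidt norm, and let
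$\|\cdot\|_\nu$ be the norm of $L^2(\nu)$.
If $\nu$ is the law of a self-adjoint operator $Y$ under a density operator $\rho$, then
\begin{equation}\label{eq:isometry}
 \|f(Y)\sqrt\rho\,\|_2=\|f\|_\nu
\end{equation}
for bounded Borel $f$. By continuity, this defines $f(Y)\sqrt\rho$ for every $f\in L^2(\nu)$, also in
infinite dimension.
Expanding $vv^*$ with $v=u+(v-u)$ and using $\|BC^*\|_1\le\|B\|_2\|C\|_2$, we have
\begin{equation}\label{eq:square}
 \|uu^*-vv^*\|_1\le 2\|u-v\|_2+\|u-v\|_2^2
 \qquad\text{if }\|u\|_2\le1 .
\end{equation}

A {\em trigonometric polynomial} is a finite sum $p(x)=\sum_kc_ke^{\ii t_kx}$ with $c_k\in\C$ and
$t_k\in\R$. We use two textbook facts about probability measures on $\R$.
\begin{itemize}
\item[(A)]
Suppose that the characteristic functions of $\nu_n$ converge pointwise to that of $\nu$, written
$\nu_n\rightsquigarrow\nu$.
Then $\int f\,d\nu_n\to\int f\,d\nu$ for bounded continuous $f$, and
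$\liminf_n\int f\,d\nu_n\ge\int f\,d\nu$ for continuous $f\ge0$
\cite[Theorem 2.13 and Lemma 2.2]{Vaart}.
\item[(B)]
Trigonometric polynomials are dense in $L^2(\nu)$.
Indeed, if $f$ is orthogonal to all of them, then the finite complex measure $f\,d\nu$ has zero
Fourier transform, and so vanishes.
\end{itemize}

The next lemma makes \eqref{eq:idea} precise.
Its part (b) is a counterpart of Le Cam's first lemma \cite[Lemma 6.4]{Vaart}.

\begin{lem}\label{lem:approx}
Let $Y_n$ be observables whose laws $\nu_n$ under $\rho_n$ satisfy $\nu_n\rightsquigarrow\nu$.
Let $g:\R\to[0,\infty)$ be continuous, and suppose that
\begin{equation}\label{eq:g}
 O_n:=g(Y_n)-R_n=o_{L^2}(\rho_n)
 \qquad\text{and}\qquad
 \|g\|_\nu=1 .
\end{equation}
Then the following hold.
\begin{itemize}
\item[{\rm (a)}] For every trigonometric polynomial $p$, with $\e:=\|g-p\|_\nu$,
\[
 \limsup_{n\to\infty}\,\bigl\|\sigma_n-p(Y_n)\rho_n\,p(Y_n)^*\bigr\|_1\le2\e+\e^2 .
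\]
\item[{\rm (b)}] $\sigma_n\vartriangleleft_{O_n}\rho_n$.
\end{itemize}
\end{lem}

\begin{proof}
Put $u_n:=R_n\sqrt{\rho_n}$ and $v_n:=p(Y_n)\sqrt{\rho_n}$.
By \eqref{eq:lebesgue}, $\sigma_n=u_nu_n^*+\sigma_n^\perp$ and $\|u_n\|_2^2=1-\Tr\sigma_n^\perp$,
so the parallelogram law reads
\[
 \|u_n-v_n\|_2^2+2\Tr\sigma_n^\perp=2+2\|p\|_{\nu_n}^2-\|u_n+v_n\|_2^2 .
\]
By \eqref{eq:isometry} and \eqref{eq:g}, $\|u_n\pm v_n\|_2=\|g\pm p\|_{\nu_n}+o(1)$.
Applying (A) to $|p|^2$ and to $|g+p|^2$, we get
\begin{equation}\label{eq:key}
 \limsup_{n\to\infty}\left(\|u_n-v_n\|_2^2+2\Tr\sigma_n^\perp\right)
 \le2\|g\|_\nu^2+2\|p\|_\nu^2-\|g+p\|_\nu^2=\e^2 .
\end{equation}
Together with \eqref{eq:square}, this proves (a).

By (B), $\e$ can be made arbitrarily small.
Hence \eqref{eq:key} gives $\Tr\rho_nR_n^2=1-\Tr\sigma_n^\perp\to1$.
For $M\ge2\sup|p|$ we have $g\le2|g-p|$ on the set $\{g>M\}$, so \eqref{eq:key} also gives
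\[
 \limsup_{n\to\infty}\int_{\{g>M\}}g^2\,d\nu_n
 \le4\limsup_{n\to\infty}\|g-p\|_{\nu_n}^2\le4\e^2 .
\]
Each $\nu_n$ has finite support, so finitely many $n$ can be dealt with by enlarging $M$.
This is the second condition in \eqref{eq:contiguity} for $\Rb_n=g(Y_n)$, and (b) follows.
\end{proof}

\section{Convergence in distribution}\label{sec:convergence}

Let $X_n$ be a list of $d$ observables on $\Hs_n$.
The limiting objects live on a Hilbert space $\Hs$ of any dimension.
They are a normal state $\phi$ with density operator $\rho$, a self-adjoint operator $Y$, and a list
$X$ of $d$ observables such that $\xi\cdot X$ defines a self-adjoint operator for each $\xi\in\R^d$.
Given $\xi_1,\dots,\xi_r\in\R^d$, we abbreviate the ordered products of unitaries as
\begin{equation}\label{eq:W}
 W_n:=\prod_{t=1}^re^{\ii\xi_t\cdot X_n},\qquad W:=\prod_{t=1}^re^{\ii\xi_t\cdot X}.
\end{equation}

\begin{defn}[{\cite[Section 5]{FY}}]\label{def:convergence}
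Let $Y_n$, $Z_n$, and $\Ot_n$ be observables on $\Hs_n$.
\begin{itemize}
\item[(i)] {\em Convergence in distribution}, $(X_n,\rho_n)\rightsquigarrow(X,\phi)$, means that
$\Tr\rho_nW_n\to\phi(W)$ for all products \eqref{eq:W}.
\item[(ii)] {\em Sandwiched convergence},
$\sand{Y_n}{X_n}_{\rho_n}\rightsquigarrow\sand{Y}{X}_\phi$, means that
\begin{equation}\label{eq:sandwich}
 \Tr\rho_n\,e^{\ii\eta_1Y_n}W_n\,e^{\ii\eta_2Y_n}
 \longrightarrow\phi\left(e^{\ii\eta_1Y}We^{\ii\eta_2Y}\right)
\end{equation}
for all products \eqref{eq:W} and all $\eta_1,\eta_2\in\R$.
\item[(iii)] The sequence $\Ot_n$ is {\em D-infinitesimal}, $\Ot_n=o_D(Z_n,\rho_n)$, if
\begin{equation}\label{eq:oD}
 \lim_{n\to\infty}\Tr\rho_n\prod_{t=1}^re^{\ii(a_tZ_n+b_t\Ot_n)}
 =\lim_{n\to\infty}\Tr\rho_n\prod_{t=1}^re^{\ii a_tZ_n}
\end{equation}
for all $r$ and all real $a_1,b_1,\dots,a_r,b_r$.
\end{itemize}
\end{defn}

Taking $W_n=I$ and $\eta_2=0$ in \eqref{eq:sandwich} shows that $\nu_n\rightsquigarrow\nu$, where
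$\nu_n$ and $\nu$ are the laws of $Y_n$ and $Y$ under $\rho_n$ and $\phi$.
For real $g\in L^2(\nu)$ and bounded $A$, we set
\begin{equation}\label{eq:meaning}
 \phi\bigl(g(Y)Ag(Y)\bigr):=\Tr uu^*A,\qquad u:=g(Y)\sqrt\rho .
\end{equation}
By \eqref{eq:isometry} this is the limit of the same expression for bounded truncations of $g$,
which is how it is understood in \cite{FY}.

\begin{lem}\label{lem:transfer}
Suppose that $\sand{Y_n}{X_n}_{\rho_n}\rightsquigarrow\sand{Y}{X}_\phi$, and let
$g:\R\to[0,\infty)$ be a continuous function satisfying \eqref{eq:g}.
Then $\psi(A):=\phi(g(Y)Ag(Y))$ is a normal state, and
$(X_n,\sigma_n)\rightsquigarrow(X,\psi)$.
\end{lem}

\begin{proof}
Since $\|u\|_2=\|g\|_\nu=1$, the operator $uu^*$ in \eqref{eq:meaning} is a density operator, so
$\psi$ is a normal state.
Let $p$ be a trigonometric polynomial and $\e:=\|g-p\|_\nu$.
By \eqref{eq:sandwich} and linearity,
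\[
 \Tr\rho_n\,p(Y_n)^*W_n\,p(Y_n)\longrightarrow\phi\bigl(p(Y)^*Wp(Y)\bigr).
\]
By Lemma \ref{lem:approx}(a), the left-hand side differs from $\Tr\sigma_nW_n$ by at most
$2\e+\e^2+o(1)$.
By \eqref{eq:square} with $v=p(Y)\sqrt\rho$, the right-hand side differs from $\psi(W)$ by at most
$2\e+\e^2$.
As $\e$ is arbitrarily small by (B), we conclude that $\Tr\sigma_nW_n\to\psi(W)$.
\end{proof}

\section{Le Cam's third lemma}\label{sec:third}

The two theorems of this section are Theorems 6.1 and 6.2 of \cite{FY}.
Each is Lemma \ref{lem:transfer} for a particular $g$.
We begin with the abstract version.

\begin{thm}\label{thm:abstract}
Suppose that $\sigma_n\vartriangleleft_{O_n}\rho_n$, and that
\[
 \sand{R_n+O_n}{X_n}_{\rho_n}\rightsquigarrow\sand{R}{X}_\phi
\]
for a positive, possibly unbounded, self-adjoint operator $R$ on $\Hs$.
Then $\psi(A):=\phi(RAR)$ is a normal state on the bounded operators of $\Hs$, and
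\[
 (X_n,\sigma_n)\rightsquigarrow(X,\psi).
\]
\end{thm}

\begin{proof}
Take $Y_n=R_n+O_n$, $Y=R$, and $g(x)=|x|$ in Lemma \ref{lem:transfer}.
Since $Y_n$ and $Y$ are positive, $g(Y_n)=Y_n$ and $g(Y)=R$.
It only remains to check that $\int x^2\,d\nu=1$.
The first condition in \eqref{eq:contiguity} and $O_n=o_{L^2}(\rho_n)$ give
$\int x^2\,d\nu_n\to1$. Hence, by (A),
\[
 0\le1-\int\min(x^2,M^2)\,d\nu
 =\lim_{n\to\infty}\int(x^2-M^2)_+\,d\nu_n
 \le\sup_n\int_{\{x>M\}}x^2\,d\nu_n .
\]
As $M\to\infty$, the last term tends to zero by the second condition in \eqref{eq:contiguity}.
\end{proof}

In the Gaussian version, contiguity is a conclusion instead of a hypothesis.%
\footnote{In the arXiv text of \cite[Theorem 6.2]{FY}, the two arguments of the square-root
likelihood ratio are interchanged by a misprint. The proof there uses the ratio of $\sigma_n$
relative to $\rho_n$, as we do.}
The notation $N(h,J)$ is explained in the Appendix.

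\begin{thm}[Quantum Le Cam third lemma]\label{thm:gauss}
Let $O_n=o_{L^2}(\rho_n)$ be such that $\Rb_n:=R_n+O_n>0$, and let
$\Ot_n=o_D(\log\Rb_n,\rho_n)$. Suppose that
\begin{equation}\label{eq:joint}
 \begin{pmatrix}X_n\\ 2\log\Rb_n-\Ot_n\end{pmatrix}
 \convd{\rho_n}
 N\left(\begin{pmatrix}\mu\\ -s^2/2\end{pmatrix},
 \begin{pmatrix}\Sigma&\kappa\\ \kappa^*&s^2\end{pmatrix}\right),
\end{equation}
where $\mu\in\R^d$, $s\in\R$, $\kappa\in\C^d$, and $\Sigma$ is a positive semidefinite Hermitian
$d\times d$ matrix. Then
\[
 \sigma_n\vartriangleleft\rho_n
 \qquad\text{and}\qquad
 X_n\convd{\sigma_n}N(\mu+\Rea\kappa,\Sigma).
\]
\end{thm}

\begin{proof}
Let $(X,Y)$ and $\phi$ be the canonical observables and the Gaussian state in \eqref{eq:joint}.
Put $Y_n:=2\log\Rb_n$ and $L_n:=Y_n-\Ot_n$.
By \eqref{eq:joint}, the convergence \eqref{eq:sandwich} holds with $L_n$ in place of $Y_n$.
For $\eta\in\R$, condition \eqref{eq:oD} with $r=2$, $(a_1,b_1)=(-2\eta,\eta)$, and
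$(a_2,b_2)=(2\eta,0)$ gives
\[
 \bigl\|(e^{\ii\eta Y_n}-e^{\ii\eta L_n})\sqrt{\rho_n}\,\bigr\|_2^2
 =2-2\Rea\Tr\rho_n\,e^{-\ii\eta L_n}e^{\ii\eta Y_n}\longrightarrow0 .
\]
By the Cauchy--Schwarz inequality, \eqref{eq:sandwich} therefore holds for $Y_n$ as well.
Now take $g(x)=e^{x/2}$.
Then $g(Y_n)=\Rb_n$, and $\|g\|_\nu=1$ because $\nu=N(-s^2/2,s^2)$.
Lemmas \ref{lem:approx}(b) and \ref{lem:transfer} yield $\sigma_n\vartriangleleft\rho_n$ and
\[
 \Tr\sigma_nW_n\longrightarrow\psi(W)=\phi\left(e^{Y/2}We^{Y/2}\right).
\]

It remains to evaluate this limit. Put $\zeta:=\xi_1+\dots+\xi_r$.
For real $z$, formula \eqref{eq:gauss} applied to the vectors
$(0,z),(\xi_1,0),\dots,(\xi_r,0),(0,z)$ gives
\begin{equation}\label{eq:entire}
 \phi\left(e^{\ii zY}We^{\ii zY}\right)
 =\phi(W)\exp\left(-\ii s^2z-2s^2z^2-z\,\zeta\cdot(\kappa+\bar\kappa)\right).
\end{equation}
The left-hand side equals $\Tr u(-\bar z)^*Wu(z)$, where $u(z):=e^{\ii zY}\sqrt\rho$.
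Since $e^{c|x|}\in L^2(\nu)$ for every $c$, the power series of $u(z)$ converges in Hilbert--Schmidt
norm for all $z\in\C$, by \eqref{eq:isometry}.
Both sides of \eqref{eq:entire} thus extend to entire functions, which must coincide.
At $z=-\ii/2$ the two terms in $s^2$ cancel, and we obtain
\[
 \psi(W)=\phi(W)\,e^{\ii\zeta\cdot\Rea\kappa}.
\]
Here $\phi(W)$ is given by \eqref{eq:gauss} for $N(\mu,\Sigma)$, so $\psi(W)$ is given by
\eqref{eq:gauss} for $N(\mu+\Rea\kappa,\Sigma)$.
\end{proof}

\begin{rem}
For Theorem \ref{thm:abstract} alone, even (A) and (B) can be avoided by taking
$p_\delta(x):=\sin(\delta x)/\delta$.
From $|p_\delta(x)|\le|x|$ and $|x-p_\delta(x)|\le\delta^2|x|^3/6$ we get, for every $M$,
\[
 c_\delta^2:=\sup_n\|x-p_\delta\|_{\nu_n}^2
 \le\frac{\delta^4M^6}{36}+4\sup_n\int_{\{x>M\}}x^2\,d\nu_n ,
\]
so $c_\delta\to0$ as $\delta\to0$.
By \eqref{eq:square} and $\Tr\sigma_n^\perp\to0$, Lemma \ref{lem:approx}(a) holds for $p_\delta$ with
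$c_\delta$ in place of $\e$.
Moreover $\|p_\delta\|_\nu=\lim_n\|p_\delta\|_{\nu_n}$ by linearity, and this lies within $c_\delta$
of $1$.
Fatou's lemma gives $x\in L^2(\nu)$, and dominated convergence then gives $p_\delta\to x$ in
$L^2(\nu)$ and $\|x\|_\nu=1$.
The proof of Lemma \ref{lem:transfer} now applies with $p=p_\delta$.
\end{rem}

\section{Concluding remarks}\label{sec:conclusion}

We have derived both forms of the quantum Le Cam third lemma from the single estimate
\eqref{eq:key}.
The argument is short because the likelihood ratio always stands next to the state.
There \eqref{eq:isometry} turns its approximation into a question about one measure on the real line,
and the observables $X_n$ take no part in any estimate.
In fact, the proof of Lemma \ref{lem:transfer} shows that $\Tr\sigma_nA_n\to\psi(A)$ for any
uniformly bounded operators $A_n$ and bounded $A$ that satisfy \eqref{eq:sandwich} in place of $W_n$
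and $W$.

The theorem of \cite{JPP} also treats non-exponential functions in the middle of a product.
We have not reproved that statement, since the third lemma does not require it.
Nor does Lemma \ref{lem:approx} give a rate in $n$.
It would be of interest to find rates outside the i.i.d.\ setting by letting $p$ depend on $n$.

\appendix

\section{Quantum Gaussian states}

We follow the conventions of \cite[Appendix A]{FY}.
Let $h\in\R^m$, and let $J$ be a positive semidefinite Hermitian $m\times m$ matrix.
The quantum Gaussian state $N(h,J)$ is a normal state $\phi$ for canonical observables
$X=(X_1,\dots,X_m)$ with commutation matrix $\Ima J$.
It is specified by its quasi-characteristic function
\begin{equation}\label{eq:gauss}
 \phi\left(\prod_{t=1}^re^{\ii\xi_t\cdot X}\right)
 =\exp\left(\sum_{t=1}^r\Bigl(\ii\,\xi_t\cdot h-\frac12\,\xi_t^\top J\xi_t\Bigr)
 -\sum_{1\le t<t'\le r}\xi_{t'}^\top J\xi_t\right),
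 \qquad\xi_1,\dots,\xi_r\in\R^m .
\end{equation}
In particular, $X_j$ has the classical law $N(h_j,J_{jj})$, which is a point mass if $J_{jj}=0$.
The notation $X_n\convd{\rho_n}N(h,J)$ stands for $(X_n,\rho_n)\rightsquigarrow(X,\phi)$.
No invertibility of $J$ or $\Ima J$ is assumed.

\begin{thebibliography}{99}

\bibitem{FY}
A.~Fujiwara and K.~Yamagata,
Noncommutative Lebesgue decomposition and contiguity with applications in quantum statistics,
\textit{Bernoulli} \textbf{26} (2020) 2105--2141; arXiv:1804.03510.

\bibitem{FY2}
A.~Fujiwara and K.~Yamagata,
Efficiency of estimators for locally asymptotically normal quantum statistical models,
\textit{Ann. Statist.} \textbf{51} (2023) 1159--1182; arXiv:2209.00832.

\bibitem{GJ}
M.~Gu\c{t}\u{a} and A.~Jen\v{c}ov\'a,
Local asymptotic normality in quantum statistics,
\textit{Comm. Math. Phys.} \textbf{276} (2007) 341--379.

\bibitem{GK}
M.~Gu\c{t}\u{a} and J.~Kahn,
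Local asymptotic normality for qubit states,
\textit{Phys. Rev. A} \textbf{73} (2006) 052108.

\bibitem{JPP}
V.~Jak\v{s}i\'c, Y.~Pautrat, and C.-A.~Pillet,
A non-commutative L\'evy--Cram\'er continuity theorem,
\textit{Markov Process. Related Fields} \textbf{16} (2010) 59--78.

\bibitem{KG}
J.~Kahn and M.~Gu\c{t}\u{a},
Local asymptotic normality for finite dimensional quantum systems,
\textit{Comm. Math. Phys.} \textbf{289} (2009) 597--652.

\bibitem{KLY}
R.~N.~Karmakar, S.~Lahiry, and K.~Yamagata,
Asymptotic efficiency of tests for quantum statistical models,
arXiv:2611.19141 (2026).

\bibitem{Kuperberg}
G.~Kuperberg,
A tracial quantum central limit theorem,
\textit{Trans. Amer. Math. Soc.} \textbf{357} (2005) 459--471; arXiv:math-ph/0202035.

\bibitem{LeCam}
L.~Le Cam,
Locally asymptotically normal families of distributions,
\textit{Univ. California Publ. Statist.} \textbf{3} (1960) 37--98.

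\bibitem{Ning}
N.~Ning,
Constructive finite-sample collective quantum inference,
arXiv:2611.36341 (2026).

\bibitem{Novinger}
W.~P.~Novinger,
Mean convergence in $L^p$ spaces,
\textit{Proc. Amer. Math. Soc.} \textbf{34} (1972) 627--628.

\bibitem{Vaart}
A.~W.~van der Vaart,
\textit{Asymptotic Statistics},
Cambridge University Press, 1998.

\bibitem{YFG}
K.~Yamagata, A.~Fujiwara, and R.~D.~Gill,
Quantum local asymptotic normality based on a new quantum likelihood ratio,
\textit{Ann. Statist.} \textbf{41} (2013) 2197--2217.

\end{thebibliography}

\end{document}
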